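# The Cauchy Problem of Geodetic Brane Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

Geodetic brane gravity has a consistent Hamiltonian, but it has not been known whether this Hamiltonian evolves data that are not analytic. We compute the characteristic determinant in a flat bulk of any dimension $N$, and factorize it on Einstein solutions. The main consequences are: (i) For $N=10$, generic Einstein data and all their neighbors have complex characteristics, for a topological reason. (ii) For $N\ge 11$, a small amount of "dark matter" of bounded velocity has the same effect. (iii) At such data the nonlinear Cauchy problem is ill posed. Generic Sobolev data have no solution of the same regularity, and no finite number of derivatives of the data controls the solution. (iv) For every $N\geq5$ there is an open set of data, away from the generic Einstein limit, on which the problem is locally well posed in Sobolev spaces.

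## I. Introduction

Regge and Teitelboim [1] proposed to vary the Einstein–Hilbert action with respect to an embedding $y^A(x)$ of spacetime in a flat bulk. We take the bulk to be Minkowski space of dimension $N\ge5$, and allow any cosmological constant $\Lambda$. The field equations are

$$D^{\mu\nu}y^A_{;\mu\nu}=0,\qquad D^{\mu\nu}\equiv G^{\mu\nu}+\Lambda g^{\mu\nu}. \tag{1}$$

Einstein solutions have $D=0$. On any other solution, $D$ acts as the stress tensor of dark matter.

Karasik and Davidson [2] put this theory in Hamiltonian form. Their Hamiltonian contains the inverse of a matrix $\Psi-\lambda I$, and general relativity is approached as the auxiliary field $\lambda$ tends to zero. Later work gave other canonical formulations [3], and established the constraint algebra with [4] and without [5] the Einstein constraints.

A Hamiltonian defines a dynamics only if its initial value problem can be solved. The closest earlier results on this question are the following.

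- Willison [6] proved existence and uniqueness for *analytic* Einstein data in $N=10$. He stressed that neither existence for smooth data nor continuous dependence was available. He obtained a hyperbolic system in $N=14$ by imposing an additional constraint.
- Capovilla, Cruz and Rojas [7] linearized Eq. (1) in any codimension. They found numerically several unstable modes of the six-dimensional Schwarzschild embedding.

In this paper we show that the missing theorem in ten dimensions is false. The starting point is the characteristic determinant of an Einstein solution,

$$\det M(\xi)=-2\,(\xi^2)^2\,Q(\xi)^2\qquad (N=10),$$

where $Q$ is the characteristic quartic of the isometric embedding problem [8,9]. For generic data $Q$ has complex roots in every time direction. We also treat all $N>10$, and identify a sector in which the theory does have a well posed evolution.

Section II describes the initial data, and section III derives the characteristic determinant. Section IV deals with the Einstein limit. Its topological step is the $4\times4$ case of the crossing rule of Friedland, Robbin and Sylvester [10], for which we include a short proof. Section V states the nonlinear results. The proofs of ill-posedness adapt methods of Métivier [11] to our second order system, and the existence proof rests on Hughes, Kato and Marsden [12]. Section VI treats cosmology and the Schwarzschild solution. The longer arguments are in the appendices.

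## II. The Geometry of the Initial Data

- **Curvature.** The vectors $b_{\mu\nu}=y_{;\mu\nu}$ lie in the Euclidean normal space, of dimension $d=N-4$. Their components $b^p$, $p=1,\dots,d$, are symmetric tensors. With the generalized Kronecker delta we form the totally symmetric product
$$[h,h',h'']=\delta^{\mu\alpha\beta}_{\nu\gamma\delta}\,h^\nu_\mu\, h'^{\gamma}_\alpha\, h''^{\delta}_\beta .$$
The Gauss equation then gives, for any symmetric $h$,
$$G^{\mu\nu}h_{\mu\nu}=-\tfrac12\sum_p[h,b^p,b^p]. \tag{2}$$

- **Jets.** Initial data consist of an embedded spacelike 3-surface $\Sigma$ and a unit timelike normal $n$. Choose an orthonormal frame $e_0=n,e_i$, with dual frame $\theta^\mu$. At a point, the data determine $b_{ij}$ and $b_{0i}$, but not $b_{00}$. We call $(b_{ij},b_{0i})$ the *jet* of the data. It fixes the dark density and current,
$$\rho\equiv D^{00}=\tfrac12(b_{ii}\cdot b_{jj}-b_{ij}\cdot b_{ij})-\Lambda,\qquad J^i\equiv D^{0i}=b_{0l}\cdot(b_{li}-\delta_{li}b_{mm}). \tag{3}$$
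The remaining components are $D^{ij}=b_{00}\cdot(\delta_{ij}b_{ll}-b_{ij})+S^{ij}$, where $S^{ij}$ depends only on the jet. Eq. (1) therefore reads
$$(\Psi+\rho I)\,b_{00}+2J^ib_{0i}+S^{ij}b_{ij}=0,\qquad \Psi^{pq}=b^p_{ii}b^q_{jj}-b^p_{ij}b^q_{ij}. \tag{4}$$
A jet is *noncharacteristic* if $\Psi+\rho I$ is invertible. It then determines $b_{00}$.

- **Regular and Einstein jets.** A jet is *regular* if the six vectors $b_{ij}$ are independent. This is the generic case for $N\ge10$, called spatially free in [6]. A jet is *Einstein* if $\rho=J^i=0$. By Eq. (3), the map $(\rho,J)$ has rank four on regular jets. If a regular Einstein jet is completed to a solution $b$ of Eq. (4), then $D^{ij}b_{ij}=0$, and so $D=0$.

- **Gauge.** Locally, after a bulk Lorentz transformation, we may write
$$y=\big(t+\sigma(x),\,x^i,\,u^p(t,x)\big).$$
Here $\Sigma=\{t=0\}$, and the smooth function $\sigma$ is held fixed. Let $\Pi$ be the isomorphism sending $w\in\mathbb R^d$ to the normal projection of $(0,0,w)$. Then $b_{\mu\nu}=\Pi(u_{,\mu\nu}-\sigma_{,\mu\nu}u_{,t})$, and Eq. (1) becomes a system of $d$ equations,
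$$\mathcal F(x,\partial u,\partial^2u)\equiv\Pi^TD^{\mu\nu}b_{\mu\nu}=0. \tag{5}$$
The data $(u_0,u_1)=(u,u_{,t})|_{t=0}$ are unconstrained. Any small change of the jet at $x=0$ is produced by adding small polynomials to them. Near a noncharacteristic jet, Eq. (4) gives the normal form
$$u_{,tt}=f(x,U),\qquad U=(u_{,t},u_{,i},u_{,ti},u_{,ij}). \tag{6}$$
The function $f$ is analytic in $U$, and also in $x$ if $\sigma$ is analytic.

## III. Deriving the Characteristic Determinant

Put $\delta b^p=\phi^p\,\xi\otimes\xi$ in Eqs. (1) and (2). The principal symbol of Eq. (5) is then found to be $\Pi^TM(\xi)\Pi$, with the symmetric matrix

$$M(\xi)=\Psi(\xi)+D(\xi,\xi)\,I,\qquad \Psi^{pq}(\xi)=-[\xi\otimes\xi,b^p,b^q]. \tag{7}$$

This agrees with the second order part of the Jacobi operator of [7].

We have $\Psi(\theta^0)=\Psi$, and the auxiliary field of [2] is $\lambda=-\rho$. Thus $M(\theta^0)$ is the matrix $\Psi-\lambda I$ of [2], compressed to the normal space of the spacetime. The Hamiltonian formalism involves the characteristic matrix at this one covector, whereas evolution depends on all covectors.

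A noncharacteristic jet is called *hyperbolic* if $\det M(\tau\theta^0+k)$ has only real roots $\tau$ for every real $k$. Otherwise it is called *non-hyperbolic*. Being non-hyperbolic is an open condition.

Now let $N\ge10$. Write $\Psi(\theta^0)=\mathsf B^TW\mathsf B$, where $\mathsf B$ is the $6\times d$ matrix of the $b^p_{ij}$ in an orthonormal basis of symmetric $3\times3$ matrices. The form $W$ has eigenvalue $2$ on the pure trace and $-1$ on the five traceless matrices. Hence $\det W=-2$.

The same description holds for every unit timelike $\xi$. So $\Psi(\xi)$ has rank at most six on an open set of covectors, and therefore for all $\xi$. If $e_r$ denotes the sum of the principal $r\times r$ minors, we obtain

$$\det M(\xi)=D(\xi,\xi)^{d-6}\,\mathcal P(\xi),\qquad \mathcal P=\sum_{r=0}^6D(\xi,\xi)^{6-r}e_r\big(\Psi(\xi)\big). \tag{8}$$

For each set $I$ of six normal indices, let $Q_I(\xi)$ be the determinant of the ten symmetric tensors

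$$b^p\quad(p\in I),\qquad \xi\odot\theta^\mu\quad(\mu=0,\dots,3),$$

where $\odot$ is the symmetrized product. It is a homogeneous quartic in $\xi$. We fix the overall constant by $Q_I(\theta^0)=\det\mathsf B_I$.

The Cauchy–Binet formula gives $e_6(\Psi(\theta^0))=-2\sum_IQ_I(\theta^0)^2$. A Lorentz transformation of the frame changes $Q_I$ at most by a sign, so the same identity holds for every unit timelike $\xi$. Its two sides have degrees $12$ and $8$. Restoring homogeneity gives an identity for all timelike $\xi$, and hence an identity of polynomials:

$$\boxed{\;\mathcal P(\xi)=-2\,(\xi^2)^2\sum_IQ_I(\xi)^2\qquad\text{when }D=0.\;} \tag{9}$$

## IV. The Einstein Limit

### A. Ten dimensions

For $N=10$ a regular Einstein jet is noncharacteristic, and there is a single quartic $Q$. The tensors $b^p$ span a six-dimensional space $B$. Its annihilator $B^\circ$ is the four-dimensional space of dark stresses allowed by Eq. (1). Define

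$$\mathsf H(\xi):B^\circ\to\mathbb R^4,\qquad h^{\mu\nu}\mapsto h^{\mu\nu}\xi_\nu .$$

This is the transpose of the map $\eta\mapsto\xi\odot\eta$ modulo $B$. Therefore $Q(\xi)$ is a nonzero constant times $\det\mathsf H(\xi)$. Physically, $\mathsf H$ is the symbol of the conservation law $\nabla_\mu D^{\mu\nu}=0$ for $D\in B^\circ$.

Suppose that the cone $Q=0$ has no real singular point other than $\xi=0$. Let $\nu$ be any real covector with $Q(\nu)\ne0$. We claim that $Q(\tau\nu+k)$ has a non-real root for some real $k$. Assume that it does not.

- **The roots are simple.** Let $\xi_*=\tau_*\nu+k\neq0$ be a root of multiplicity $r\ge2$, and choose $\eta$ with $\partial_\eta Q(\xi_*)\neq0$. The small roots $z$ of $Q(\xi_*+z\nu+\epsilon\eta)$ satisfy $z^r\sim c\,\epsilon$ with $c\ne0$. For at least one sign of $\epsilon$ they are not all real, which is excluded.

- **The eigenlines are exchanged by the antipodal map.** Let $k$ range over the unit sphere $S^2$ in a complement of $\nu$. The matrix $\mathsf H(\nu)^{-1}\mathsf H(k)$ has four distinct real eigenvalues. Let $L_1,\dots,L_4$ be its eigenlines in increasing order. Since the matrix is odd in $k$, we have $L_a(-k)=L_{5-a}(k)$.

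- **This is impossible.** Real line bundles over $S^2$ are trivial, so $L_1$ and $L_2$ have continuous nowhere vanishing sections $v_1,v_2$. The four vectors $v_a(k)\pm v_a(-k)$ form a basis of $\mathbb R^4$ for every $k$. Two of them are even and two are odd. Hence the trivial rank four bundle over $\mathbb{RP}^2$ is the sum of two trivial lines and two tautological lines. The total Stiefel–Whitney class of this sum is $(1+w)^2=1+w^2\neq1$, where $w$ generates $H^1(\mathbb{RP}^2;\mathbb Z_2)$.

This proves the claim. Appendix A shows that $Q$ has no real singular point on an open dense set of regular Einstein jets. By Eq. (9) these jets are non-hyperbolic, and no other choice of time direction can help.

### B. More than ten dimensions

For $N\ge11$ every Einstein jet is characteristic, since $\Psi$ has rank at most six. We therefore examine its neighbors with $\rho\ne0$.

Let $\perp$ denote the component orthogonal to the span of the $b_{ij}$. Fix a regular Einstein jet for which some $b_{0i}^\perp\neq0$. This condition is open. It is also dense, since $b^\perp_{0i}$ does not enter Eq. (3).

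Consider a sequence of jets tending to the fixed one, with $\rho\ne0$ and $J/\rho$ bounded. The matrix $\Psi$ is invertible on the span of the $b_{ij}$ and vanishes on its complement. So these jets are eventually noncharacteristic. In Eq. (4) the parallel part of $b_{00}$ converges, while

$$b_{00}^\perp=-2(J^i/\rho)\,b_{0i}^\perp$$

is bounded. A subsequence thus converges to a tensor $b$ with $D=0$, whose components $b^p$ span at least seven dimensions.

Suppose that infinitely many of these jets were hyperbolic, and take the subsequence among them. By Eq. (8), their polynomials $\mathcal P(\tau\theta^0+k)$ have only real roots. The limit has a nonzero leading coefficient, so it too has only real roots. By Eq. (9), the same is true of

$$\sum_IQ_I(\tau\theta^0+k)^2 .$$

This polynomial is nonnegative and of degree eight. It therefore equals $q(\tau)^2$, where $q$ is a quartic with real roots. Since $|Q_I|\le|q|$ on the real line, $q$ divides every $Q_I$.

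Choose the normal basis so that the $b_{ij}$ span the directions $I_0=\{1,\dots,6\}$. For $I\ne I_0$ we have $Q_I(\theta^0)=0$, so $Q_I$ has degree at most three in $\tau$. Being divisible by $q$, it vanishes. As $k$ is arbitrary, $Q_I\equiv0$ for all $I\neq I_0$.

Now take $p>6$, and any $\xi$ with $Q_{I_0}(\xi)\neq0$. Expand $b^p$ in the basis $b^1,\dots,b^6,\xi\odot\theta^\mu$. By Cramer's rule the first six coefficients vanish, so the quadratic form $b^p$ is divisible by the linear form $\xi$. This holds for an open set of $\xi$, and hence $b^p=0$. The $b^p$ then span only six dimensions, which is a contradiction.

We collect the two cases.

> **Result 1.** Let $N\ge10$ and let $\Lambda$ be arbitrary. There is an open dense subset $\mathcal E$ of the regular Einstein jets with the following properties.
>
> (a) If $N=10$, each jet in $\mathcal E$ has a neighborhood consisting of non-hyperbolic jets.
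>
> (b) If $N\ge11$ and $K>0$, each jet in $\mathcal E$ has a neighborhood in which all jets with $\rho\ne0$ and $|J|\le K|\rho|$ are non-hyperbolic.

The jets in (b) exist arbitrarily close to $\mathcal E$, because $(\rho,J)$ has rank four. Consequently, *every* regular Einstein jet in $N\ge10$ is a limit of non-hyperbolic jets.

## V. Nonlinear Evolution

We work near the point $t=x=0$. Sobolev spaces are taken on balls centered at $x=0$, and $s\ge5$ is an integer. An *$H^s$ solution* is a $C^2$ solution of Eq. (5) with

$$u\in C([0,T];H^s),\qquad u_{,t}\in C([0,T];H^{s-1})$$

for some $T>0$ and some ball.

### A. Non-hyperbolic data

Complex characteristics prevent existence itself. The following is proved in appendix B.

> **Result 2.** Let $(u_0,u_1)\in H^s\times H^{s-1}$ have a non-hyperbolic jet at $x=0$. Let $Y\subset H^{s-1}$ be the closed subspace defined by $w(0)=\nabla w(0)=0$. For all $w$ outside a meager subset of $Y$, the data $(u_0,u_1+w)$ have no $H^s$ solution.

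Together with Result 1, this shows that no regular Einstein data in $N\ge10$ have a neighborhood in which the Cauchy problem is solvable.

One might hope to recover stability by demanding more derivatives of the data. Appendix C shows that this fails as well.

> **Result 3.** Let $\sigma$ and the data be analytic, with a non-hyperbolic jet at $x=0$, and let $\bar u$ be the analytic solution. For every $m\ge1$ there are smooth solutions $u^\epsilon$, defined on a fixed ball for $0\le t\le t_\epsilon=O(\epsilon\log\epsilon^{-1})$, such that as $\epsilon\to0$:
>
> (a) their data are analytic and converge to those of $\bar u$ in $C^m$;
>
> (b) $\|u^\epsilon-\bar u\|_{C^2}\to0$, but $\sup|\partial^3u^\epsilon|\ge c\,\epsilon^{-2/3}$.
>
> If $N=10$ and the jet is a regular Einstein jet, one can also arrange that $\sup|\nabla(\rho,J)|\ge c\,\epsilon^{-2/3}$.

The last statement concerns the Einstein tensor of the induced metric. The instability is thus visible from within the brane, and is not merely an isometric bending.

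### B. Definite data

Call a noncharacteristic jet *definite* if there is a vector $X$ transverse to $\Sigma$ such that, for one choice of sign,

$$\pm M(\theta^0)>0,\qquad \pm M(k)<0\quad\text{for all }k\ne0\text{ with }k(X)=0. \tag{10}$$

This is regular hyperbolicity in the sense of Christodoulou [13]. It says that all modes have kinetic terms of one sign, and that none has a gradient instability. It is an open condition. Appendix D proves the following.

> **Result 4.** Let $N\ge5$, and let $(u_0,u_1)\in H^s\times H^{s-1}$ have a definite jet at $x=0$. Then all nearby data have an $H^s$ solution on a common domain, and this solution depends continuously on the data. Any two $C^3$ solutions with the same data agree near the origin.

Section VI exhibits definite jets for every $N$ and $\Lambda$. By openness, for $N\ge10$ some definite jets are regular. On the other hand, at a regular Einstein jet $M(\theta^0)=\mathsf B^TW\mathsf B$ has one positive and five negative eigenvalues. No jet near it is definite.

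## VI. Examples: Cosmology and the Schwarzschild Solution

### A. The closed universe

Embed the closed Friedmann metric, with proper time $t$ and scale factor $a(t)$, in a five-dimensional subspace of the bulk, as in [2]. Only $b^1$ is nonzero, and

$$(b^1)^\mu_\nu=\mathrm{diag}(\beta,\kappa,\kappa,\kappa),\qquad \kappa^2=\frac{1+\dot a^2}{a^2},\qquad \kappa\beta=\frac{\ddot a}{a}.$$

Then $\rho=3\kappa^2-\Lambda$, and Eq. (1) reads $(9\kappa^2-\Lambda)\beta=3\kappa(\Lambda-\kappa^2)$.

In Eq. (7), the only nonzero entry of $\Psi(\xi)$ is $\Psi^{11}=2G(\xi,\xi)$. For $\xi=\tau\theta^0+k$, with $k$ spatial, $M$ is therefore diagonal:

$$M^{11}=(9\kappa^2-\Lambda)\left[\tau^2-\Big(\frac{3\kappa^2+\Lambda}{9\kappa^2-\Lambda}\Big)^2k^2\right],\qquad M^{pp}=\rho\left[\tau^2+\frac{\beta}{3\kappa}k^2\right]\quad(p>1). \tag{11}$$

Exclude the isolated values $3\kappa^2=\pm\Lambda$.

- For $N=5$ the data are always definite.
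- For $N\ge6$ and $\ddot a<0$, we have $\kappa^2>\Lambda$ or $9\kappa^2<\Lambda$. The two prefactors in Eq. (11) then have the same sign, and the data are definite.
- For $N\ge6$ and $\ddot a>0$, the data are non-hyperbolic.

So in six or more dimensions the problem is well posed near a decelerating universe of this kind, and ill posed near an accelerating one. No symmetry is assumed for the perturbations.

### B. The Fronsdal embedding

Consider the Schwarzschild exterior in $N=6$ [14], and put $c^2=r_s/r^3$. By symmetry, $b$ is diagonal in the static frame. By the Gauss equation, the products of its diagonal entries are the sectional curvatures. In a suitable normal basis this gives

$$b^\theta_\theta=b^\varphi_\varphi=(c,0),\qquad b^t_t=(-c/2,\alpha),\qquad b^r_r=(-c/2,\alpha'),\qquad \alpha\alpha'=\tfrac34c^2.$$

Since $\operatorname{tr}\Psi(\xi)=2G(\xi,\xi)=0$, we have $\det M=-(\Psi^{11})^2-(\Psi^{12})^2$. Eq. (7) yields

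$$\Psi^{11}=\tfrac32c^2k_\perp^2,\qquad \Psi^{12}=2c\alpha'\tau^2+(\text{terms independent of }\tau),$$

where $k_\perp$ is the angular part of $k$. The static slices are thus noncharacteristic, and for $k_\perp\ne0$ there is no real root at all. Results 2 and 3 apply at every exterior point. This is consistent with the growing modes found in [7], and shows that the problem is ill posed rather than merely unstable.

## Summary

1. On Einstein solutions, the characteristic polynomial (8) factorizes as in Eq. (9).
2. For $N\ge10$, every regular Einstein datum is a limit of data with no solution. For $N=10$, generic Einstein data lie in the interior of the non-hyperbolic region, and the dark matter itself is unstable there.
3. For every $N\ge5$ the theory is locally well posed on the open set (10). The regular Einstein data lie outside the closure of this set.
4. There is no conflict with the well-posedness of Einstein's equations for the metric, or with the constrained $N=14$ system of [6]. Both exclude dark matter from the outset.
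5. We have not classified the hyperbolic jets that are not definite, the Einstein jets with $N\le9$, or the jets with unbounded $J/\rho$ in $N\ge11$. Matter other than $\Lambda$ has not been included.

## Appendix A: The Generic Quartic

Generic smoothness of the quartic is known for the embedding problem [8,9]. We need it subject to Einstein's equations.

**Singular quartics are exceptional.** The spaces $B^\circ$ form the Grassmannian $\mathrm{Gr}(4,10)$, of dimension $24$. Suppose that $Q$ is singular at a real $\xi\ne0$. The tensors $h$ with $h\xi=0$ form a space $Z_\xi$ of dimension six.

- If $\mathsf H(\xi)$ has corank at least two, then $B^\circ$ contains a 2-plane of $Z_\xi$. Choosing the direction of $\xi$, this plane, and then $B^\circ$ takes $3+8+12=23$ parameters.
- If the corank is one, let $h$ span the kernel and $\eta$ the cokernel. Then $\xi\odot\eta$ annihilates $B^\circ$, and $dQ(\xi')$ is a nonzero multiple of $h(\xi',\eta)$. So the point is singular only if $h\eta=0$. Given $\xi,\eta,h$, the space $B^\circ$ ranges over $\mathrm{Gr}(3,8)$, of dimension $15$. The count is $3+3+2+15=23$ if $\eta$ is not parallel to $\xi$, and $3+5+15=23$ if it is.

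The exceptional spaces thus form a semialgebraic set of dimension at most $23$. For regular jets write $b_{0l}=A_l^{ij}b_{ij}$ and $b_{00}=C^{ij}b_{ij}$. The coefficients $(A,C)$ are affine coordinates for $B$. Some nonzero polynomial $\Delta(A,C)$ therefore vanishes on all exceptional spaces.

**The Einstein jets are connected.** Up to normal rotations, a regular jet is given by $A$ and by the positive Gram matrix $\Gamma$ of the $b_{ij}$. The equation $\rho=0$ is affine in $\Gamma$. For each $\Gamma$, the equation $J=0$ is linear in $A$ and has rank three. The solutions form a vector bundle over a convex set, and so a connected analytic manifold. On this manifold $C$ is analytic by Eq. (4). It remains to show that $\Delta$ does not vanish identically on it.

**An open set of spaces $B$ occurs.** Identify $\Gamma$ with $\sum_pb^p\otimes b^p\in\mathrm{Sym}^2B$. For fixed $B$, Eq. (2) makes the Einstein tensor a linear function $L_B(\Gamma)$.

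Choose six generic null covectors $\omega_a$. We need their spatial squares to be independent, $\omega_1,\dots,\omega_4$ to be a basis, and $\omega_5$ to have four nonzero components in this basis. Let $B_0$ be spanned by the tensors $\omega_a\otimes\omega_a$.

Tensors of rank one produce no Gauss curvature. Hence the positive element $\Gamma_0=\sum_a(\omega_a\otimes\omega_a)^{\otimes2}$ lies in the kernel of $L_{B_0}$.

The cross term between $a$ and $a'$ has a Ricci tensor proportional to $(\omega_a\cdot\omega_{a'})\,\omega_a\odot\omega_{a'}$, with $\omega_a\cdot\omega_{a'}\ne0$. The pairs with $a,a'\le4$ give the off-diagonal tensors in our basis. The pairs $(a,5)$ then supply the diagonal ones. So $L_{B_0}$ is onto.

For every $B$ near $B_0$, the map $L_B$ is still onto, and its kernel still contains a positive element. Add a large multiple of this element to any solution of $L_B\Gamma=-\Lambda g$. The result is a positive solution, that is, a regular Einstein jet with the given $B$.

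Thus $\Delta\not\equiv0$ on the Einstein jets. By analyticity it is nonzero on an open dense subset.

## Appendix B: Non-Existence

**First order form.** Write $U=(U_0,U_i,U_{0i},U_{ij})$, and extend $f$ to non-symmetric $U_{ij}$ by symmetrization. Eq. (6) implies

$$\partial_tU_0=f,\qquad \partial_tU_i=U_{0i},\qquad \partial_tU_{ij}=\partial_jU_{0i},$$

$$\partial_tU_{0i}=f_{x^i}+f_{U_0}U_{0i}+f_{U_l}U_{li}+f_{U_{0l}}\partial_iU_{0l}+f_{U_{lm}}\partial_iU_{lm}.$$

We abbreviate this as

$$\partial_tU=\mathcal A^j(x,U)\,\partial_jU+g(x,U). \tag{B1}$$

Conversely, given a smooth solution of Eq. (B1), put $u=u_0+\int_0^tU_0$. The differences $U_{ij}-\partial_jU_i$, $U_{0i}-\partial_iU_0$ and $U_i-\partial_iu$ obey homogeneous linear ordinary differential equations in $t$. So if the data for $U$ come from $(u_0,u_1)$, then $u$ solves Eq. (6).

Let $\mathcal A_0=\mathcal A^jk_j$ at the origin, with $|k|=1$. Its nonzero eigenvalues are the nonzero roots of $\det M(\tau\,dt+k)$. The corresponding eigenvectors are

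$$(0,0,\tau k_iz,k_ik_jz),\qquad M(\tau\,dt+k)\,\Pi z=0 .$$

A left eigenvector with $\tau\neq0$ has the form $l=(0,0,l^i,l^{ij})$, where

$$\tau l^{ij}=(k_ml^m)f_{U_{ij}},\qquad \tau l^i=(k_ml^m)f_{U_{0i}}+l^{ij}k_j .$$

In particular $k_ml^m\ne0$. For a non-hyperbolic jet we can choose $k$ and $\tau$ with $\operatorname{Im}\tau>0$.

**A necessary condition on the data.** Suppose that there is an $H^s$ solution. Then $U$ is bounded in $H^{s-2}$, and is Lipschitz in $(t,x)$ because $s-2>5/2$. By the standard commutator estimate, $V=(k\cdot\partial)^{s-2}U$ satisfies

$$\partial_tV=\mathcal A^j\partial_jV+h,\qquad V,h\in L^\infty_tL^2_x .$$

Take a real nonzero $\chi\in C_c^\infty(\mathbb R^3\setminus\{0\})$, and a cutoff $\zeta(t)$ equal to $1$ near $t=0$ and to $0$ near $t=T$. Define

$$\psi_\epsilon=\epsilon^{-3/4}\chi(\epsilon^{-1/2}x)\,\zeta(t)\,e^{i(\tau t+k\cdot x)/\epsilon}\,l .$$

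Since $l\mathcal A_0=\tau l$, and $\mathcal A^j$ is Lipschitz, we have

$$\|\partial_t\psi_\epsilon-\partial_j(\psi_\epsilon\mathcal A^j)\|_{L^2}+\|\psi_\epsilon\|_{L^2}\le C\big(\epsilon^{-1/2}+t/\epsilon\big)e^{-t\operatorname{Im}\tau/\epsilon}.$$

The time integral of the right side is $O(\epsilon^{1/2})$. Integration by parts therefore gives

$$\epsilon^{-1/2}\int\psi_\epsilon(0,x)\,V(0,x)\,d^3x=O(1). \tag{B2}$$

**Generic data violate it.** For the data $(u_0,u_1+w)$ with $w\in Y$, the matrix $\mathcal A_0$ does not depend on $w$. The integral in Eq. (B2) is then an affine functional of $w$. Evaluate its linear part on

$$w_\epsilon=\epsilon^{s-1-3/4}\chi(\epsilon^{-1/2}x)\operatorname{Re}\big(ze^{-ik\cdot x/\epsilon}\big),$$

where $z$ is chosen with $(k_ml^m)z\ne0$. These functions are bounded in $Y$, and the values tend to $\frac12(-i)^{s-1}(k_ml^m)z\int\chi^2\neq0$.

The linear parts of the functionals in Eq. (B2) thus have unbounded norms as $\epsilon=1/n\to0$. By the Banach–Steinhaus theorem, Eq. (B2) holds only on a meager set of $w$. This proves Result 2.

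## Appendix C: Instability

The method is that of [11], with data chosen to respect the constraints of Eq. (B1). The difference $V=U-\bar U$ satisfies

$$\partial_tV=\mathcal A^j(t,x,V)\,\partial_jV+\mathcal C(t,x,V)\,V,$$

with analytic coefficients. Fix $k$ such that $\gamma=\max|\operatorname{Im}\tau|>0$, the maximum being over the eigenvalues of $\mathcal A_0$.

We seek $V=\mathbf V(t',x,\varphi)$, where $t'=t/\epsilon$ and $\varphi=k\cdot x/\epsilon$, with period $2\pi$ in $\varphi$. It suffices to solve

$$\partial_{t'}\mathbf V=\mathcal A_0\partial_\varphi\mathbf V+R,\qquad R=(\mathcal A^jk_j-\mathcal A_0)\partial_\varphi\mathbf V+\epsilon(\mathcal A^j\partial_j\mathbf V+\mathcal C\mathbf V). \tag{C1}$$

Perturb the data by $\delta u_0=\epsilon^{m+2}\operatorname{Re}(z_0e^{i\varphi})$ and $\delta u_1=\epsilon^{m+1}\operatorname{Re}(z_1e^{i\varphi})$. Then

$$\mathbf V(0)=\epsilon^m\operatorname{Re}\big[(v+O(\epsilon))e^{i\varphi}\big],\qquad v=(0,0,ik_iz_1,-k_ik_jz_0).$$

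**Existence.** Choose $\gamma<\gamma'<\gamma''$, so close together that $m-(m-\frac14)\gamma/\gamma''\le\frac13$. Use the vector norm $|v|=\sup_{t'\in\mathbb R}e^{-\gamma'|t'|}|e^{it'\mathcal A_0}v|_{\rm Eucl}$. In this norm, $|e^{it'\mathcal A_0}|\le e^{\gamma'|t'|}$.

For $\mathbf V=\sum\mathbf V_{n\alpha}e^{in\varphi}x^\alpha$ and $a\ge0$, put

$$\|\mathbf V\|_{a,r}=\sum_{n,\alpha}|\mathbf V_{n\alpha}|\,e^{a|n|}r^{|\alpha|}.$$

This is an algebra norm. It satisfies $\|\partial_\varphi\mathbf V\|=\partial_a\|\mathbf V\|$ and $\sum_j\|\partial_j\mathbf V\|=\partial_r\|\mathbf V\|$. As long as $\epsilon t'$, $r$ and $\|\mathbf V\|$ are small, analyticity of the coefficients gives

$$\|R\|\le C(\epsilon t'+r+\|\mathbf V\|)\,\partial_a\|\mathbf V\|+C\epsilon\,(\partial_r\|\mathbf V\|+\|\mathbf V\|). \tag{C2}$$

Take $r_0$ small, with $3Cr_0\le\gamma''-\gamma'$, and let the radii shrink as

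$$a(t')=(m-\tfrac14)\log\epsilon^{-1}-\gamma''t',\qquad r(t')=r_0-C\epsilon t' .$$

Let $T'=O(\log\epsilon^{-1})$ be the time at which $a=1$.

While $\|\mathbf V\|\le r_0$, the shrinking of the radii absorbs the term $\mathcal A_0\partial_\varphi\mathbf V$ and both derivative terms of Eq. (C2). Hence the upper derivative of $\|\mathbf V\|_{a(t'),r(t')}$ is at most $C\epsilon\|\mathbf V\|$. Initially the norm is $O(\epsilon^{1/4})$, so for small $\epsilon$

$$\|\mathbf V(t')\|_{a(t'),r(t')}\le C\epsilon^{1/4},\qquad 0\le t'\le T'. \tag{C3}$$

This estimate holds uniformly for the ordinary differential equations obtained by truncating Eq. (C1) to $|n|,|\alpha|\le L$. As $L\to\infty$, a subsequence converges in every slightly weaker norm to a solution obeying Eq. (C3). By appendix B this gives a solution $u^\epsilon$ up to $t_\epsilon=\epsilon T'$, with $\|u^\epsilon-\bar u\|_{C^2}\to0$.

**Growth.** Apply Eq. (C2) with radii $(a-1,0)$, and use Eq. (C3). We obtain $|R_{10}(t')|\le C\epsilon^{1/2}e^{-\gamma''(T'-t')}$. Duhamel's formula then gives

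$$\mathbf V_{10}(T')=\tfrac12\epsilon^me^{iT'\mathcal A_0}v+O(\epsilon^{1/2}).$$

Let $\Phi(x,U)$ be an analytic function, with $U$-derivative $d\Phi$ at the origin. Suppose that

$$|d\Phi\,e^{it'\mathcal A_0}v|\ge c\,e^{\gamma t'} . \tag{C4}$$

Consider the profile of $\Phi(x,U)-\Phi(x,\bar U)$ at $t'=T'$ and $x=0$. Its first Fourier coefficient is $d\Phi\,\mathbf V_{10}+O(\epsilon^{1/2})$. By the choice of $\gamma''$, this has modulus at least $c\,\epsilon^{1/3}$. So the $\varphi$-derivative of the profile is that large at some $\varphi_*\in[0,2\pi]$.

At the point $x=\epsilon\varphi_*k$, the derivative $k\cdot\nabla\Phi$ equals $\epsilon^{-1}$ times this $\varphi$-derivative, up to $O(1)$. It is therefore at least $c\,\epsilon^{-2/3}$.

Taking $\Phi=U$, and $v$ an eigenvector with $\operatorname{Im}\tau=-\gamma$, proves (a) and (b).

**The dark matter.** For a regular Einstein jet in $N=10$, take $\Phi=(\rho,J)$. The vector $e^{it'\mathcal A_0}v$ consists of the second derivatives of a solution $w=e^{ik\cdot x}z(t')$ of the constant coefficient system $M(\partial)\Pi w=0$. Define

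$$\delta D^\mu_\nu=-\sum_p\delta^{\mu\alpha\beta}_{\nu\gamma\delta}\,(b^p)^\gamma_\alpha\,\partial_\beta\partial^\delta(\Pi w)^p\equiv e^{ik\cdot x}h^\mu_\nu(t').$$

By antisymmetry, $\delta D$ is divergence free. Since $D=0$, the equation for $w$ says that $h\in B^\circ$. Hence

$$\mathsf H(dt)\,h'+i\mathsf H(k)\,h=0 .$$

Moreover, $\mathsf H(dt)h$ is an invertible linear function of $(\delta\rho,\delta J)=d\Phi\,e^{it'\mathcal A_0}v$.

By Eq. (9), the non-real roots of $\det M$ are those of $\det\mathsf H$. The last system therefore has a solution $h(0)e^{i\tau t'}$ with $\operatorname{Im}\tau=-\gamma$.

Any initial value can be realized. Indeed, by Eq. (3) and regularity, $\delta\rho$ is a nonzero linear function of $z_0$ alone, and for fixed $z_0$ the map $z_1\mapsto\delta J$ is onto. Thus Eq. (C4) holds for a suitable $v$. This completes Result 3.

## Appendix D: Existence for Definite Data

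We use the following theorem [12]. Consider on $\mathbb R^3$ a system

$$\mathsf a^{\mu\nu}\partial_\mu\partial_\nu v=\mathsf b .$$

Assume that the coefficients are smooth functions of $(t,x,v,\partial v)$, bounded with all derivatives on a neighborhood of the range of the data, and that $\mathsf b(t,x,0,0)$ has compact support in $x$. Assume that the $\mathsf a^{\mu\nu}=\mathsf a^{\nu\mu}$ are symmetric matrices, with

$$\mathsf a^{00}\ge c,\qquad \mathsf a^{ij}k_ik_j\le-c|k|^2 \tag{D1}$$

for some $c>0$. Then the Cauchy problem is locally well posed in $H^{r+1}\times H^r$ for $r>5/2$, with continuous dependence on the data.

**Localization.** A linear change $x\to x-t\,\mathrm{const}$ makes $X$ parallel to $\partial_t$. After a possible change of sign, Eq. (10) says that $\partial\mathcal F/\partial u_{,\mu\nu}$ satisfies Eq. (D1) at the origin. Call its value there $\mathsf a_0^{\mu\nu}$.

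Subtract from $u$ the quadratic Taylor polynomial determined by the given data and Eq. (6), and call the remainder $w$. Replace $\mathcal F$ by

$$\tilde{\mathcal F}=\chi\mathcal F+(1-\chi)\,\mathsf a_0^{\mu\nu}w_{,\mu\nu},$$

where $\chi(x)$ is a cutoff to a small ball. Condition (D1) is convex. It therefore holds for $\mathsf a^{\mu\nu}=\partial\tilde{\mathcal F}/\partial w_{,\mu\nu}$ on all of $\mathbb R^3$, provided that $t$, $\partial w$ and $\partial^2w$ are small.

The data are $w_0=O(|x|^3)$ and $w_1=O(|x|^2)$. Cutting them off at a small radius makes them small in $C^2\times C^1$. The equation $\tilde{\mathcal F}=0$ is affine in $w_{,tt}$, and determines a small $w_{,tt}|_{t=0}\in H^{s-2}$. All of this persists for nearby data.

**The differentiated system.** Introduce unknowns $v_\alpha$ standing for $\partial_\alpha w$. Evaluate $\tilde{\mathcal F}$ and its partial derivatives at $(t,x,v,\partial_{(\mu}v_{\nu)})$, and solve

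$$\mathsf a^{\mu\nu}\partial_\mu\partial_\nu v_\alpha+\frac{\partial\tilde{\mathcal F}}{\partial w_{,\beta}}\,\partial_\alpha v_\beta+\frac{\partial\tilde{\mathcal F}}{\partial x^\alpha}=0 , \tag{D2}$$

with the data induced by those of $w$. The quoted theorem applies with $r=s-2$.

Let $\omega_{\alpha\beta}=\partial_\alpha v_\beta-\partial_\beta v_\alpha$. In terms of the total derivative, Eq. (D2) says that

$$\frac{d\tilde{\mathcal F}}{dx^\alpha}=\mathsf a^{\mu\nu}\partial_\mu\omega_{\alpha\nu}. \tag{D3}$$

Taking the curl, and using $d\omega=0$, we find

$$\mathsf a^{\mu\nu}\partial_\mu\partial_\nu\omega_{\alpha\beta}=(\partial_\alpha\mathsf a^{\mu\nu})\,\partial_\mu\omega_{\beta\nu}-(\partial_\beta\mathsf a^{\mu\nu})\,\partial_\mu\omega_{\alpha\nu}.$$

At $t=0$ both $\omega$ and $\tilde{\mathcal F}$ vanish. There, $d\omega=0$ gives $\partial_t\omega_{ij}=0$, and Eq. (D3) with $\alpha=i$ gives $\partial_t\omega_{i0}=0$. The linear energy estimate now yields $\omega\equiv0$.

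Hence $v=\partial w$, and Eq. (D3) gives $\tilde{\mathcal F}\equiv0$. Where the cutoffs equal one, this is the required solution of Eq. (5). It depends continuously on the data.

**Uniqueness.** The difference of two $C^3$ solutions with the same data satisfies a homogeneous linear system. Its principal coefficients are symmetric, of class $C^1$, and obey Eq. (D1) near the origin. The difference vanishes to second order at $t=0$, so we may extend it by zero to $t<0$.

Use $\tilde t=t+|x|^2$ as the new time. Condition (D1) persists near the origin, and the difference has compact support on each slice of small $\tilde t$. The energy estimate, with Gårding's inequality, shows that it vanishes there. This completes Result 4.
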